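\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\renewcommand{\Re}{\operatorname{Re}}

\title[Abel transforms and stellar structure]{Rough Abel transforms with applications to the inverse problem of stellar structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the masses and radii of static fluid stars determine the equation of state, both in general relativity and in Newtonian gravity.
Apart from a condition at zero pressure, the density is only assumed to be a nondecreasing function of the pressure, so any number of phase transitions is allowed.
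We also show that, for smooth equations of state, uniqueness is lost when an arc of the mass--radius curve is withheld.
The main tool is a uniqueness theorem for Abel transforms with discontinuous kernels and quadratic errors.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We ask what the masses and radii of stars reveal about the matter they are made of.
A static, spherically symmetric fluid star obeys the Tolman--Oppenheimer--Volkoff equations~\cite{OV}
\[
m'=r^2\rho,
\qquad
p'=-\frac{(\rho+\kappa p)(m+\kappa r^3p)}{r(r-2\kappa m)}.
\]
The gravitational constant is~$1$, and a factor~$4\pi$ has been absorbed into the density~$\rho$ and the pressure~$p$.
The constant $\kappa\geq0$ is the inverse square of the speed of light, and $\kappa=0$ gives Newtonian gravity.

Once an equation of state $\rho=\rho(p)$ is fixed, each central pressure produces a star of some radius~$R$ and mass~$M$.
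The inverse stellar structure problem of Gerlach~\cite{Ge} and Lindblom~\cite{L92} is to recover~$\rho(p)$ from the set of all pairs~$(R,M)$.
The central pressures cannot be observed and are not part of the data.

\subsection{Equations of state}

We replace the pressure by the enthalpy $h=\int_0^p(\rho+\kappa p)^{-1}\dd p$.
This integral converges whenever there is a star of finite radius.
The density as a function of~$h$ carries the same information as the density as a function of~$p$.

\begin{definition}
\label{def:eos}
Let $\rho\colon(0,c_*]\to(0,\infty)$ be nondecreasing and left continuous, and let the pressure~$P(h)$ solve $P'=\rho+\kappa P$, $P(0)=0$.
The \emph{star} with central enthalpy $c\in(0,c_*]$ is the solution of
\begin{equation}
\label{eq:tov}
m(r)=\int_0^rt^2\rho(h(t))\dd t,
\qquad
h'=-\frac{m+\kappa r^3P(h)}{r(r-2\kappa m)},
\qquad
h(0)=c,
\end{equation}
with $2\kappa m<r$.
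We call~$\rho$ an \emph{equation of state} if in each star~$h$ reaches zero at a finite radius~$R$.
We then put $M=m(R)$ and $\gamma(c)=(R,M)$.
The set $\Gamma(\rho)=\gamma((0,c_*])$ is the \emph{mass--radius relation}.
\end{definition}

Stars exist and are unique by lemma~\ref{lma:exist}.
A jump of~$\rho$ is a first order phase transition.
The jumps may be dense, and~$\rho$ may have a singular continuous part.

Cold solid matter and self-bound quark matter have positive surface density~$\rho(0+)$, and then the radii are automatically finite.
Gases have $\rho(0+)=0$, and for them we use the following standard asymptotics.

\begin{definition}
An equation of state has a \emph{polytropic surface} if~$\rho(0+)=0$, $\rho$ is~$C^1$ on some interval~$(0,\delta)$, and $\rho'(h)=(1+o(1))nKh^{n-1}$ as $h\to0$, where $K>0$ and $0<n\leq3$.
\end{definition}

The range of~$n$ corresponds to adiabatic exponents $1+1/n\geq4/3$.

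\subsection{Overview of results and methods}

All results hold for every $\kappa\geq0$.

\begin{itemize}
\item
If the equation of state is known for all sufficiently small pressures, the mass--radius relation determines the rest of it.
This is the problem in the form considered in~\cite{L92}.
(See theorem~\ref{thm:main}.)
\item
No such prior knowledge is needed among equations of state that have positive surface density or a polytropic surface.
(See theorem~\ref{thm:main} and remark~\ref{rmk:class}.)
\item
For a smooth equation of state with $\rho'>0$, any interior arc of the mass--radius curve can be deformed while the rest of the curve stays fixed.
This applies in particular to an unstable arc between two stable branches.
(See theorem~\ref{thm:gap}.)
\end{itemize}

The method comes from the work of de Hoop and Ilmavirta~\cite{HI} on X-ray tomography in spherical symmetry.
They reduce their problem to Abel transforms with variable kernels, compose with a half order integral, absorb the error on a thin layer, and then strip off the layers one at a time.

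Three things are different here.
The problem is nonlinear, two stars with the same mass and radius may have different central enthalpies, and the kernel is discontinuous on the diagonal, whereas it is Lipschitz in~\cite{HI}.
For the first two we use the action of a star, which is determined by the mass--radius relation.
Since a star is a critical point of the action, the difference~$\phi$ of two pressure functions with the same data satisfies
\begin{equation}
\label{eq:key}
\left|\int_a^c\phi(s)w(s,c)\dd s\right|
\leq
C\int_a^c\frac{\phi(s)^2}{\sqrt{c-s}}\dd s,
\end{equation}
where~$w(s,c)$ is comparable to~$\sqrt{c-s}$.
Both the roughness of~$w$ and the quadratic error turn out to be controlled by the total variation of the densities, which is small on a thin open layer.

\subsection{Applications and related results}

Measurements of neutron star masses and radii are a principal source of information on cold matter above nuclear density; see the review~\cite{OF}.
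Their interpretation rests on the principle that the map $\rho\mapsto\Gamma(\rho)$ is one-to-one.

Following the early work~\cite{Ge}, Lindblom~\cite{L92} proposed a layer stripping algorithm.
One integrates inward through the known part of the equation of state, treats the remaining small core by a truncated power series, and repeats.
Lindblom and Indik~\cite{LI} later developed a method based on spectral expansions.
These methods work well numerically, and the principle is widely accepted on that basis.
They do not prove it, since the truncation errors have to be controlled through an unbounded number of steps of an ill-posed problem.
We know of no earlier proof, even for smooth equations of state.

Phase transitions produce kinks, cusps and additional stable branches in the mass--radius curve~\cite{L98,AHP}, which is why low regularity matters.
For the direct problem with smooth equations of state, see~\cite{RS}.
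The variational principle for stars and the resulting first law are classical~\cite{HTWW}, and we prove the versions we need.
For Abel equations in general, see~\cite{GV}.

\subsection{The structure of the paper}

The tools are in sections~\ref{sec:abel} and~\ref{sec:stars}, which treat Abel transforms and stars, respectively.
Uniqueness is proved in section~\ref{sec:main} and non-uniqueness in section~\ref{sec:gap}.

\section{Abel transforms}
\label{sec:abel}

\subsection{Definitions}

We work on an interval~$[a,b]$ and write $\sigma=c-s$ throughout the paper.
The half order integral is $Ig(t)=\int_a^t(t-c)^{-1/2}g(c)\dd c$.
We will use the identities
\begin{equation}
\label{eq:beta}
\int_s^t\frac{(c-s)^{-1/2}}{(t-c)^{1/2}}\dd c=\pi,
\qquad
\int_s^t\frac{(c-s)^{1/2}}{(t-c)^{1/2}}\dd c=\frac\pi2(t-s).
\end{equation}
For a function~$\phi$ we put $\Phi(t)=\int_a^t(t-s)\phi(s)\dd s$, so that $\Phi''=\phi$.

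\begin{definition}
Let~$\mu$ be a finite positive measure on~$(a,b)$, and write $\omega=\mu([s,c))$.
A function~$w(s,c)$, $a<s<c\leq b$, is a \emph{rough Abel kernel} if $w=k(c)\sigma^{1/2}+e(s,c)$, where $k\geq1/C$ and
\begin{equation}
\label{eq:rough}
|e|+\sigma|\partial_se|\leq C\sigma^{1/2}\omega,
\qquad
|\partial_s^2e|\leq C\sigma^{-1/2}\mu+C\sigma^{-3/2}\omega\dd s.
\end{equation}
The second inequality is one between measures on~$(a,c)$.
\end{definition}

No regularity with respect to~$c$ is required.

\subsection{Injectivity}

\begin{lemma}
\label{lma:interp}
Let~$\phi$ be Lipschitz on~$[a,b]$ with $\phi(a)=\phi'(a+)=0$, and let~$\phi'$ have total variation $V<\infty$ on~$(a,b)$.
Then
\[
\int_a^b\phi^2\leq CV\sup_{[a,b]}|\Phi|
\]
with an absolute constant~$C$.
\end{lemma}

\begin{proof}
Put $N=\sup|\Phi|$.
Two integrations by parts give
\[
\int_a^b\phi^2=\Phi'(b)\Phi''(b)-\Phi(b)\phi'(b-)+\int_{(a,b)}\Phi\dd\phi'.
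\]
Since $|\phi'|\leq V$, each of the last two terms is at most~$NV$.
Extend~$\Phi$ by zero to~$(-\infty,b]$.
The Landau--Kolmogorov inequality on a half-line gives $|\Phi^{(j)}|\leq CN^{1-j/3}V^{j/3}$ for $j=1,2$, which bounds the first term.
\end{proof}

\begin{theorem}
\label{thm:abel}
Let~$w$ be a rough Abel kernel and let~$\phi$ be as in lemma~\ref{lma:interp}.
If~\eqref{eq:key} holds for all $c\in(a,b]$, then $\phi=0$ on~$[a,T]$ for some $T>a$.
\end{theorem}

\begin{proof}
Fix $T\in(a,b]$ and put $N=\sup_{[a,T]}|\Phi|$.
For almost every $c\leq T$ the number $J(c)=\int_{(a,c)}\sigma^{-1/2}\dd\mu(s)$ is finite.
For such~$c$ we have $\sigma^{-1/2}\omega\to0$ as $s\to c$, and $\int_a^c\sigma^{-3/2}\omega\dd s\leq2J(c)$ by Fubini's theorem.
We may therefore integrate by parts twice without boundary terms and obtain
\[
\left|\int_a^c\phi(s)e(s,c)\dd s\right|\leq CNJ(c).
\]
We combine this with~\eqref{eq:key} and divide by~$k(c)$:
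\[
\left|\int_a^c\phi(s)\sigma^{1/2}\dd s\right|
\leq
C\int_a^c\phi(s)^2\sigma^{-1/2}\dd s+CNJ(c).
\]
Now apply~$I$ in the variable~$c$.
By~\eqref{eq:beta} and lemma~\ref{lma:interp},
\[
N
\leq
C\int_a^T\phi^2+CN\mu((a,T))
\leq
C\big(|\mathrm d\phi'|+\mu\big)((a,T))\,N.
\]
The constant does not depend on~$T$, and any finite measure of the open interval~$(a,T)$ tends to zero as $T\to a$.
Thus $N=0$ for~$T$ near~$a$.
\end{proof}

\subsection{Smooth kernels}

This subsection is only needed in section~\ref{sec:gap}.
We use the tame calculus of Hamilton~\cite{Ha}, with the~$C^j$ norms~$\|\cdot\|_j$.
Let~$\F[a,b]$ consist of the smooth functions on~$[a,b]$ that vanish to infinite order at~$a$.
By Seeley's extension operator~\cite{Se} it is a tame direct summand of~$C^\infty([a-1,b])$, and so it is a tame space.

\begin{proposition}
\label{prop:smooth-abel}
Let~$L$ be smooth and positive on $\{a\leq s\leq c\leq b\}$.
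For each $g\in\F[a,b]$ the equation
\[
\int_a^c\sigma^{1/2}L(s,c)\phi(s)\dd s=g(c)
\]
has a unique solution $\phi\in\F[a,b]$, and $(L,g)\mapsto\phi$ is smooth tame.
\end{proposition}

\begin{proof}
Applying the injective operator~$I$ turns the equation into $\int_a^t(t-s)J(s,t)\phi(s)\dd s=Ig(t)$, where
\[
J(s,t)=\int_0^1\lambda^{1/2}(1-\lambda)^{-1/2}L(s,s+\lambda(t-s))\dd\lambda>0.
\]
Differentiating twice gives the equivalent equation
\[
J(t,t)\phi(t)+\int_a^t\partial_t^2\big[(t-s)J(s,t)\big]\phi(s)\dd s=I(g'')(t).
\]
This Volterra equation of the second kind has a unique continuous solution, which depends continuously on~$(L,g)$ and satisfies $\|\phi\|_0\leq C\|g\|_2$ locally uniformly in~$L$.
Each further derivative of the equation expresses~$\phi^{(j)}$ through lower derivatives.
Induction and interpolation show that $\phi\in\F[a,b]$, that the dependence is continuous in every norm, and that $\|\phi\|_j\leq C_j(\|g\|_{j+2}+\|L\|_{j+2}\|g\|_2)$.
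A continuous tame inverse of a smooth tame linear family is smooth tame~\cite[I.5.3.1 and II.3.1.1]{Ha}.
\end{proof}

\section{Stars in spherical symmetry}
\label{sec:stars}

\subsection{Basic facts about stars}

The enthalpy of a star is strictly decreasing, so the level $s=h$ can serve as the independent variable.
This gives the \emph{level equations}
\begin{equation}
\label{eq:level}
\partial_sr=-\frac{r(r-2\kappa m)}{m+\kappa r^3P(s)},
\qquad
\partial_sm=r^2\rho(s)\,\partial_sr.
\end{equation}
In the region $m>0$, $r>2\kappa m$ the right-hand sides are smooth in~$(r,m)$ and bounded and measurable in~$s$.
Solutions are therefore unique and depend smoothly on their initial values.
In particular,~$\gamma$ is injective: $(R,M)$ is the initial value at $s=0$, and~$c$ is the level where~$r$ reaches zero.

We use the notation
\[
Y=\frac m{r^3},
\qquad
W=\Big(1-\frac{2\kappa m}r\Big)^{1/2},
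\qquad
g=-\frac{h'}r=\frac{Y+\kappa P}{W^2}.
\]
The mean density~$3Y$ at level~$s$ lies between~$\rho(s+)$ and~$\rho(c)$.

\begin{lemma}
\label{lma:exist}
Problem~\eqref{eq:tov} has a unique solution.
It reaches every level $s<c$ with $\rho(s+)>0$, and it does so at a radius with $r^2\leq6(c-s)/\rho(s+)$.

If $c_j\to c$, $\kappa_j\to\kappa$, and $\rho_j\to\rho$ boundedly almost everywhere, and if the limiting star has finite radius, then the solutions of~\eqref{eq:level} converge locally uniformly on~$[0,c)$.
\end{lemma}

\begin{proof}
Put $g_0=\rho(c)/3+\kappa P(c)$.
For a continuous $g\colon[0,\eps]\to[g_0/2,2g_0]$ let $h_g(r)=c-\int_0^rtg(t)\dd t$ and $Y_g(r)=r^{-3}\int_0^rt^2\rho(h_g(t))\dd t$.
Near the centre, solutions correspond to fixed points of
\[
g\mapsto\frac{Y_g+\kappa P(h_g)}{1-2\kappa r^2Y_g}.
\]
Fix~$r$, and let~$r_g(s)$ be the largest $t\leq r$ with $h_g(t)\geq s$.
Then
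\[
3Y_g(r)=\rho(c)-\int_{[c-g_0\eps^2,c)}\big(1-r_g(s)^3/r^3\big)\dd\rho(s).
\]
We have $|r_g^2-r_{\hat g}^2|\leq2r^2\|g-\hat g\|_0/g_0$, and $\rho(c)-\rho(c-g_0\eps^2)\to0$ as $\eps\to0$.
Hence the map is a contraction of this set of functions for small~$\eps$.

We continue the solution by~\eqref{eq:level}.
Above the level~$s$ we have $g\geq Y\geq\rho(s+)/3$, which gives the bound on~$r$.
As a function of the level,~$W^2$ solves a homogeneous linear equation whose coefficient is bounded while~$r$ is bounded.
Thus~$W$ stays positive and the solution does not break down.

For the last claim, note that~$g_j$ is bounded above and below on a fixed interval~$[0,\eps]$.
A subsequence of~$h_j$ converges uniformly there to a strictly decreasing~$h$.
By monotonicity $\rho_j(h_j(r))\to\rho(h(r))$ for all but countably many~$r$, so~$h$ is the unique solution of the limiting problem.
Continuous dependence for~\eqref{eq:level} gives the convergence at the remaining levels.
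\end{proof}

\subsection{The action}

Put $q=2m/(1+W)$, so that $W=1-\kappa q/r$ and $m=q-\kappa q^2/(2r)$.
With $G=(q^2/(2r^2)+r^2P)/W$, equations~\eqref{eq:tov} read
\[
h'=-\partial_qG,
\qquad
q'=r^2P'(h)/W-\kappa G.
\]
In terms of $y=e^{-\kappa h}q$ and $H(r,h,y)=e^{-\kappa h}G$ they become Hamilton's equations
\begin{equation}
\label{eq:ham}
h'=-H_y,
\qquad
y'=H_h,
\end{equation}
which hold almost everywhere.
Explicitly, $H=A+P(h)B$ with
\[
A=\frac{e^{\kappa h}y^2}{2r^2W},
\qquad
B=\frac{e^{-\kappa h}r^2}W,
\qquad
W=1-\frac{\kappa e^{\kappa h}y}r.
\]
The functions~$A$ and~$B$ do not depend on the equation of state.
The \emph{action} of a star on~$[0,r_0]$ and the \emph{kernel} of the star are
\begin{equation}
\label{eq:action}
S=\int_0^{r_0}(yh'+H)\dd r,
\qquad
w=\frac B{|h'|}=\frac{e^{-\kappa h}rW}{Y+\kappa P}.
\end{equation}
We write~$w(s,c)$ for the value of~$w$ at level~$s$ in the star with central enthalpy~$c$.

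Fix $\Lambda\geq1$.
We say that a star is \emph{controlled} on~$[0,r_0]$ if
\[
\kappa,\,r_0,\,c,\,\rho(c)\leq\Lambda,
\qquad
Y\geq1/\Lambda\text{ on }(0,r_0],
\qquad
2\Lambda e^{\Lambda^2}\kappa r_0^2\leq1.
\]
In the next two subsections the implicit constants depend only on~$\Lambda$.
The last condition gives $W\geq1/2$ on the convex set $\{0\leq h\leq\Lambda,\ 0\leq y\leq\Lambda r^3\}$.
Since $Y'=(\rho-3Y)/r$, a controlled star satisfies
\begin{equation}
\label{eq:control}
-h'\asymp r,
\qquad
c-h\asymp r^2,
\qquad
w\asymp r,
\qquad
|\mathrm dw/\mathrm dr|\lesssim1.
\end{equation}

\subsection{The kernel}

\begin{lemma}
\label{lma:kernel}
On the levels where a star is controlled, $w=k(c)\sigma^{1/2}+e$, where $k(c)^2=2e^{-2\kappa c}(\rho(c)/3+\kappa P(c))^{-3}$ and~$e$ satisfies~\eqref{eq:rough} with $\mu=\mathrm d\rho+\mathrm ds$.
\end{lemma}

\begin{proof}
Put $x=r^2$ and let a dot denote the derivative in~$\sigma$ for fixed~$c$.
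Then
\begin{equation}
\label{eq:xY}
\dot x=\frac2g,
\qquad
\dot Y=\frac{\rho-3Y}{xg}.
\end{equation}
Since $|\rho-3Y|\leq\omega$, we have $|\dot Y|\lesssim\omega/\sigma$.
Write $u=w^2=xF$ with $F=e^{-2\kappa s}(1-2\kappa xY)(Y+\kappa P)^{-2}$.
Then
\[
\dot u=\frac{2F+(\rho-3Y)F_Y}g+x\Big(\frac{2F_x}g-F_s-(\rho+\kappa P)F_P\Big).
\]
This is a Lipschitz function of~$(s,x,Y,P,\rho)$.
These five quantities differ by~$O(\omega)$ from their central values, where the right-hand side equals~$k^2$.
Consequently
\[
\dot u=k^2+O(\omega),
\qquad
u=k^2\sigma+O(\sigma\omega),
\qquad
|\ddot u|\lesssim\mu+\frac\omega\sigma\dd s.
\]
We also know that $u\asymp\sigma$.
The claim follows by inserting these bounds into $w=u^{1/2}$, $\dot w=\frac12u^{-1/2}\dot u$ and $\ddot w=\frac12u^{-1/2}\ddot u-\frac14u^{-3/2}\dot u^2$, and subtracting the same expressions for $u=k^2\sigma$.
\end{proof}

\subsection{Comparison of two stars}
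\label{sec:compare}

Consider a star~$(h,y)$ of~$\rho$ and a star~$(\tilde h,\tilde y)$ of~$\tilde\rho$, both controlled on~$[0,r_0]$.
Assume also that~$\rho(\tilde h(0))$ is defined and at most~$\Lambda$.
We put $\phi=\tilde P-P$ and introduce the following functions of~$r$:
\[
v=\tilde h-h,
\quad
z=\tilde y-y,
\quad
f=\phi(\tilde h),
\quad
\zeta=z+\tilde wf,
\quad
D=|\rho(\tilde h)-\rho(h)|.
\]

On the convex set above we have $H_{yy}=e^{\kappa h}W^{-3}(r^{-2}+2\kappa^2P)\asymp r^{-2}$.
The functions $A_{hy}$, $B_y$, $B_{hy}$ are~$O(r)$, and $A_{hh}$, $B$, $B_h$, $B_{hh}$ are~$O(r^2)$.
We subtract the two systems~\eqref{eq:ham}, whose Hamiltonians are~$H$ and $H+\phi B$.
The only term containing~$\phi'$ is $\phi'(\tilde h)B(r,\tilde h,\tilde y)=-\tilde wf'$ in the equation for~$z'$, and it cancels in~$\zeta'$.
Using~\eqref{eq:control}, we find
\begin{equation}
\label{eq:diff}
\begin{aligned}
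v'&=-\alpha z/r^2+O(r|v|+r|f|),\qquad\alpha\asymp1,\\
\zeta'&=O(|f|+r|z|+r^2|v|+r^2D).
\end{aligned}
\end{equation}

Next, $\tilde y\tilde h'-yh'=zv'+zh'+yv'$.
We integrate the last term by parts and use~\eqref{eq:ham} to get
\begin{equation}
\label{eq:dS}
\tilde S-S=y(r_0)v(r_0)+\int_0^{r_0}fB(r,\tilde h,\tilde y)\dd r+\int_0^{r_0}Q\dd r,
\end{equation}
where $Q=zv'+H(r,\tilde h,\tilde y)-(H+vH_h+zH_y)(r,h,y)$.
Since~$\rho$ is monotone, $P(\tilde h)-P(h)-vP'(h)=O(|v|D+v^2)$.
Taylor's formula then gives
\begin{equation}
\label{eq:Q}
|Q|\lesssim r^2v'^2+z^2/r^2+r^2v^2+r^2|v|D.
\end{equation}

\begin{proposition}
\label{prop:energy}
Let~$\eta$ be the oscillation of~$\rho$ on an interval that contains $h([0,r_0))$ and $\tilde h([0,r_0))$, and put
\[
\E=\int_0^{r_0}\big(r^2v'^2+z^2/r^2\big)\dd r+r_0v(r_0)^2.
\]
If~$r_0$ and~$\eta$ are sufficiently small in terms of~$\Lambda$, then
\[
\E+\int_0^{r_0}|Q|\dd r
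\lesssim
\int_0^{r_0}f^2\dd r+|v(r_0)\zeta(r_0)|+r_0v(r_0)^2.
\]
\end{proposition}

\begin{proof}
The Hardy and Cauchy--Schwarz inequalities give $\int v^2\dd r\lesssim\E$ and $\sup rv^2\lesssim\E$.
We claim that
\begin{equation}
\label{eq:D}
\int_0^{r_0}r^2|v|D\dd r\lesssim\eta\E.
\end{equation}
The left-hand side equals $\int\big(\int_{J_s}r^2|v|\dd r\big)\dd\rho(s)$, where~$J_s$ is the set of radii with $\min(h,\tilde h)\leq s<\max(h,\tilde h)$.
If~$J_s$ is not empty, it is an interval with endpoints $r_1\leq r_2$, and~$v$ has one sign on it.
Suppose that $h\leq s<\tilde h$ there; the other case is symmetric.
Then
\[
v(r_2)\geq s-h(r_2)\geq h(r_1)-h(r_2)\gtrsim r_2^2-r_1^2.
\]
Since $|v'|\lesssim r$, it follows that $|v|\lesssim v(r_2)$ on~$J_s$.
Hence
\[
\int_{J_s}r^2|v|\dd r\lesssim r_2(r_2^2-r_1^2)v(r_2)\lesssim r_2v(r_2)^2\lesssim\E,
\]
which proves~\eqref{eq:D}.
In particular $\int|Q|\dd r\lesssim\E$.

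Now integrate $(v\zeta)'=v'z+v'\tilde wf+v\zeta'$ over~$(0,r_0)$.
By~\eqref{eq:diff} and~\eqref{eq:D},
\[
\int_0^{r_0}\frac{z^2}{r^2}\dd r
\lesssim
|v(r_0)\zeta(r_0)|+\|f\|_{L^2}\E^{1/2}+(r_0^2+\eta)\E.
\]
The first equation of~\eqref{eq:diff} also gives $\int r^2v'^2\lesssim\int z^2/r^2+r_0^4\E+\|f\|_{L^2}^2$.
The quantity~$\E$ is finite, so the small multiples of it can be absorbed.
\end{proof}

\subsection{The first law}

For a level $a<c$, the \emph{core} of a star is the part where $h\geq a$.

\begin{lemma}
\label{lma:cores}
Let $0\leq a<c_*$ and $\rho(a+)>0$.
If $\delta>0$ is small, then the core radius~$r_0$ is a continuous and strictly increasing function of $c\in(a,a+\delta]$ that tends to zero as $c\to a$.
Let~$y_0(r_0)$ be the boundary value of~$y$ in the core of radius~$r_0$.
Then the action of this core is
\[
S(r_0)=\int_0^{r_0}H(t,a,y_0(t))\dd t.
\]
\end{lemma}

\begin{proof}
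By lemma~\ref{lma:exist}, the core radius is continuous and~$O(\sqrt{c-a})$.
For small~$\delta$ the cores are controlled with a fixed~$\Lambda$, and proposition~\ref{prop:energy} applies to any two of them, with $f=0$ and $\eta=\rho(a+\delta)-\rho(a+)$.
If they have the same radius, then $\E=0$ and they coincide.
This proves the first claim and the continuity of~$y_0$.

Let~$(h,y)$ and~$(\tilde h,\tilde y)$ be cores of radii $r_1<r_2$, and compare them on~$[0,r_1]$.
As one radius tends to the other,
\[
v(r_1)=-\int_{r_1}^{r_2}\tilde h'\dd r=O(r_2-r_1),
\qquad
\zeta(r_1)=o(1).
\]
By~\eqref{eq:dS} and proposition~\ref{prop:energy},
\[
S(r_2)-S(r_1)=\int_{r_1}^{r_2}\big[(\tilde y-y(r_1))\tilde h'+H(r,\tilde h,\tilde y)\big]\dd r+o(r_2-r_1).
\]
Thus $S'(t)=H(t,a,y_0(t))$, and clearly $S(0+)=0$.
\end{proof}

\subsection{Differentiability}

The next two lemmas are not needed for cases~(1) and~(2) of theorem~\ref{thm:main}.

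\begin{lemma}
\label{lma:smooth}
Let~$\rho$ be~$C^j$, $1\leq j\leq\infty$, on a compact interval $J\subset(0,c_*]$.
Then $X=r^2/\sigma$ and~$Y$ extend to positive~$C^j$ functions on $\{(s,c)\in J^2;\,s\leq c\}$.
If $j=\infty$ and $\rho'>0$ on~$J$, they are smooth tame functions of~$P|_J$.
\end{lemma}

\begin{proof}
Let~$Z(\tau)$ and~$u(\tau)$ be the values of~$(X,Y)$ and~$(\rho,P)$ at the level $c-\tau\sigma$, where $0\leq\tau\leq1$.
Equations~\eqref{eq:xY} become
\[
\tau\partial_\tau X=\frac2g-X,
\qquad
\tau\partial_\tau Y=\frac{\rho-3Y}{Xg},
\qquad
g=\frac{Y+\kappa P}{1-2\kappa\tau\sigma XY}.
\]
This has the form $\tau Z'=F(\tau\sigma,Z,u)$ with~$F$ rational.
We regard it as an equation with parameters $(\sigma,u)\in\R\times C([0,1];\R^2)$, in the Banach space of continuous~$Z$ for which~$\tau Z'$ is continuous and vanishes at zero.

At $\tau=0$ the matrix $F_0=\partial_ZF$ is triangular with eigenvalues~$-1$ and~$-3/2$.
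Hence $\tau Z'-F_0Z=\psi$ has the unique solution $Z(\tau)=\int_0^1t^{-F_0-1}\psi(\tau t)\dd t$ for each continuous~$\psi$.
The full linearized equation is then uniquely solvable, by a Neumann series near $\tau=0$ and as a regular linear equation elsewhere.

The analytic implicit function theorem and the uniqueness of stars give $(X,Y)(s,c)=\Theta(\sigma,u)$ locally, with~$\Theta$ analytic.
The map $(s,c)\mapsto(\sigma,u)$ is~$C^j$, which proves the first claim.
Its image is compact, so it is covered by finitely many balls on which every derivative of~$\Theta$ is bounded.
The chain rule and interpolation give $\|(X,Y)\|_i\leq C_i(1+\|P\|_{i+1})$ for all~$i$, in a fixed~$C^1$ neighbourhood of~$P$.
Since~$u$ is linear in~$P$, the derivatives with respect to~$P$ are compositions of the same kind and are tame as well.
\end{proof}

\begin{lemma}
\label{lma:variation}
Fix a level $s_0<c$, let~$S$ be the action of the core $\{h\geq s_0\}$, and evaluate~$r$ and~$H$ at the level~$s_0$.
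If~$\rho$ is~$C^1$ near~$c$, then
\[
\partial_cS=H\,\partial_cr.
\]
If~$\rho$ is smooth with $\rho'>0$ on $[s_0,c_*]\subset(0,c_*]$, and~$\delta$ denotes the derivative with respect to~$P$ in a smooth direction~$\psi$ supported above~$s_0$, then
\[
\delta S=H\,\delta r+\int_{s_0}^c\psi(s)w(s,c)\dd s.
\]
\end{lemma}

\begin{proof}
We have $S=-\int_{s_0}^c(y+H\partial_sr)\dd s$.
By lemma~\ref{lma:smooth} the integrand near $s=c$ is~$\sigma^{1/2}$ times a~$C^1$ function, so we may differentiate under the integral sign.
Let a dot denote either derivative, at a fixed level.
By~\eqref{eq:ham} we have $H_y\partial_sr=-1$, and the derivative of~$H$ along the star is~$H_r\partial_sr$.
Therefore
\[
(y+H\partial_sr)^{\textstyle\cdot}=\partial_s(H\dot r)-\dot Pw.
\]
Finally, $H\dot r=O(\sigma^{1/2})$ as $s\to c$.
\end{proof}

\section{The mass--radius relation}
\label{sec:main}

\begin{theorem}
\label{thm:main}
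Let $\kappa\geq0$, and let~$\rho$ and~$\tilde\rho$ be equations of state on~$(0,c_*]$ and~$(0,\tilde c_*]$ with $\Gamma(\tilde\rho)\subset\Gamma(\rho)$.
Assume one of the following:
\begin{enumerate}
\item $\rho=\tilde\rho$ on some interval~$(0,\delta)$.
\item $\tilde\rho(0+)>0$.
\item Both~$\rho$ and~$\tilde\rho$ have polytropic surfaces, possibly with different~$n$ and~$K$.
\end{enumerate}
Then $\tilde c_*\leq c_*$ and $\rho=\tilde\rho$ on~$(0,\tilde c_*]$.
\end{theorem}

\begin{remark}
\label{rmk:class}
For a polytropic surface the mean densities~$3M/R^3$ have infimum zero, whereas they are bounded below if $\rho(0+)>0$.
Thus $\rho\mapsto\Gamma(\rho)$ is injective on the union of these two classes.
We do not treat unknown envelopes whose density vanishes in some other way.
\end{remark}

\begin{remark}
If two equations of state are defined for all pressures and their curves~$\gamma$ agree up to an increasing reparametrization, the theorem applies to every initial arc.
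\end{remark}

\subsection{Layer stripping}

\begin{proof}[Proof of theorem~\ref{thm:main}, cases~(1) and~(2)]
Let $a\geq0$ be the largest number such that~$P$ and~$\tilde P$ are defined and equal on~$[0,a]$.
Suppose that $a<\tilde c_*$.
In both cases $\tilde\rho(a+)>0$.

By lemma~\ref{lma:cores}, each small $r_0>0$ is the radius of the core~$\{\tilde h\geq a\}$ of a star of~$\tilde\rho$.
Some star of~$\rho$ has the same mass and radius.
The two stars solve the same level equations on~$[0,a]$ with the same initial values.
Hence the second star has central enthalpy $c>a$, and the two cores have the same radius~$r_0$ and the same mass.
In particular, $c_*>a$.

Since $\rho\leq\rho(c_*)$, the function~$g$ is uniformly bounded in these small cores, so $c-a=O(r_0^2)$.
The common mean density of the cores therefore tends both to~$\rho(a+)$ and to~$\tilde\rho(a+)$ as $r_0\to0$.
Thus $\phi=\tilde P-P$ satisfies $\phi(a)=\phi'(a+)=0$.
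Its derivative $\phi'=\tilde\rho-\rho+\kappa\phi$ has bounded variation.

Lemma~\ref{lma:cores} now applies to both families of cores.
They have the same function~$y_0$, and the same Hamiltonian at the level~$a$.
Consequently, cores of the same small radius have the same action.
They also satisfy $v(r_0)=0$, so~\eqref{eq:dS} and proposition~\ref{prop:energy} give
\begin{equation}
\label{eq:fB}
\left|\int_0^{r_0}fB(r,\tilde h,\tilde y)\dd r\right|\leq C\int_0^{r_0}f^2\dd r.
\end{equation}
Substitute $s=\tilde h(r)$ and use~\eqref{eq:action} and~\eqref{eq:control}.
The result is~\eqref{eq:key} with the kernel~$\tilde w$, for all central enthalpies in some interval~$(a,b]$.

By lemma~\ref{lma:kernel},~$\tilde w$ is a rough Abel kernel.
Theorem~\ref{thm:abel} shows that~$\phi$ vanishes on $[a,T]$ for some $T>a$, which contradicts the choice of~$a$.
Hence $P=\tilde P$ on~$[0,\tilde c_*]$, and the claim follows by left continuity.
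\end{proof}

\subsection{Polytropic surfaces}

In case~(3) the stars of low central pressure are not nearly homogeneous.
After scaling they are close to the Lane--Emden star, which is the star with $\kappa=0$, $\rho(h)=h^n$ and $c=1$.
It has finite radius~\cite{Ch}, and we denote its kernel by $w_0(\theta)=w(\theta,1)$.
We first invert the corresponding Abel transform, which is a convolution in a logarithmic variable.

\begin{lemma}
\label{lma:emden}
Let $0<n\leq3$.
For $t>0$ and $\theta=e^{-t}$ put $E(t)=\theta^{n+2}w_0(\theta)$ and $F(t)=\theta^{n+2}(1-\theta)$.
There are $\eps\in(0,1)$ and a function~$k$ on~$(0,\infty)$ such that $F=k*E$ and $|k(t)|\leq Ct^{-1/2}e^{-\eps t}$.
\end{lemma}

\begin{proof}
We first show that the Laplace transform~$\hat E(\beta)$ has no zeros with $\Re\beta\geq0$.
We use the classical homology variables $U=r^3h^n/m$ and $V=m/(rh)$, see~\cite{Ch}, and put $x=3-U\in(0,3)$ and $z=nV-x$.
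If a dot denotes~$r\partial_r$, then
\[
\dot t=V,
\quad
\dot V=V(U+V-1),
\quad
\dot x=Uz,
\quad
\dot z=nV(U+V-1)-Uz.
\]
Near the centre $x\sim nr^2/5$ and $z\sim2nr^2/15$.
We need three inequalities, each of which holds near the centre.
\begin{itemize}
\item
$U+V>1$.
Where $U+V=1$, its derivative is $U(2-(n-1)V)>0$.
\item
$z>0$.
Where $z=0$, the previous inequality gives $\dot z>0$.
\item
If $n\geq3/2$, then $z<2x$ on the initial interval where $x\leq1/3$.
Where $z=2x$, we have $nV=3x$ and $V\leq2x$, so that $\dot z-2\dot x\leq3x(3x-4)<0$.
\end{itemize}

Now $E=h^{n+1}r^3/V$, and therefore
\[
E_1:=\partial_tE+(n+2)E=h^{n+1}r^3(1+x)V^{-2}>0,
\]
\[
\frac{\dot E_1}{E_1}=-1+z\,\frac{1-3x}{1+x}-(3-n)V.
\]
The last expression is negative.
For $x\geq1/3$ this follows from $z>0$.
For $x<1/3$ it follows from $z<2/3$ if $n\geq3/2$, and from $z\leq nV\leq(3-n)V$ if $n\leq3/2$.

Thus~$E_1$ is positive, strictly decreasing and integrable.
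For $\Re\beta\geq0$ the Laplace transform of such a function is positive if~$\beta$ is real, and has nonzero imaginary part otherwise.
Since $\hat E_1=(\beta+n+2)\hat E$, the first claim follows.

By lemma~\ref{lma:smooth}, $t^{-1/2}E(t)$ is smooth and positive up to $t=0$.
By~\eqref{eq:level}, all derivatives of~$E$ are~$O(e^{-(n+2)t})$ at infinity.
Hence $\hat E(\beta)=c_0(\beta+1)^{-3/2}(1+O(|\beta|^{-1}))$ for $\Re\beta\geq-1/2$, with $c_0>0$.
It follows that~$\hat E$ has no zeros in some half-plane $\Re\beta\geq-2\eps$ with $0<\eps<1/4$.
There
\[
\frac{\hat F}{\hat E}=\frac1{(\beta+n+2)(\beta+n+3)\hat E}=\frac{(\beta+1)^{-1/2}}{c_0}+O\big((1+|\beta|)^{-3/2}\big).
\]
The inverse Laplace transform of this function is the required~$k$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}, case~(3)]
By case~(1) it is enough to show that $\phi=\tilde P-P$ vanishes near zero.

\emph{Scaling.}
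For $c>0$ put $\ell=(Kc^{n-1})^{-1/2}$, and measure~$h$, $r$ and~$m$ in the units~$c$, $\ell$ and~$c\ell$.
This preserves~\eqref{eq:tov} if we replace~$\kappa$ by~$\kappa c$ and~$\rho$ by $\theta\mapsto\rho(c\theta)/(Kc^n)$.
By lemma~\ref{lma:exist}, the scaled star with central enthalpy~$c$ converges to the Lane--Emden star as $c\to0$.
Thus $M/R\sim\alpha_nc$ and $R\sim\beta_n\ell$, with positive constants depending only on~$n$.
The action of the whole star is~$O(c^2\ell)$, which tends to zero.

The curve~$\gamma$ is continuous and injective, and $M/R\to0$ exactly when $c\to0$.
So~$\gamma$ is a homeomorphism onto its image, and $\chi=\gamma^{-1}\circ\tilde\gamma$ is continuous and increasing with $\chi(0+)=0$.
Comparing the asymptotics gives $\tilde n=n$, $\tilde K=K$ and $\chi(c)/c\to1$.

By lemma~\ref{lma:variation}, the action of a star of small central enthalpy is the integral of $A(R,0,y)\dd R$ along the mass--radius curve.
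Hence the star of~$\tilde\rho$ with small central enthalpy~$c$ has the same action as the star of~$\rho$ with central enthalpy~$\chi(c)$.

\emph{The quadratic error.}
Scale both of these stars by the same~$c$.
For small~$c$ they are controlled on their common interval~$[0,R]$, with a fixed~$\Lambda$.
Proposition~\ref{prop:energy} applies on~$[0,r_0]$ for some $r_0>0$ independent of~$c$.

On~$[r_0,R]$ both enthalpies are comparable to $R-r$, so that $D\lesssim(R-r)^{n-1}|v|$.
Moreover $v(R)=\zeta(R)=0$.
Gr\"onwall's inequality applied to~\eqref{eq:diff} gives $|v|+|\zeta|\lesssim\|f\|_{L^2(0,R)}$ on~$[r_0,R]$.
Together with~\eqref{eq:Q} and proposition~\ref{prop:energy} this yields $\int_0^R|Q|\lesssim\|f\|_{L^2(0,R)}^2$.

By~\eqref{eq:dS}, inequality~\eqref{eq:fB} now holds on~$[0,R]$.
If~$w_c(\theta)$ is the kernel of the scaled star of~$\tilde\rho$, this means that
\begin{equation}
\label{eq:poly}
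\left|\int_0^1\phi(c\theta)w_c(\theta)\dd\theta\right|
\leq
\frac C{c^{n+1}}\int_0^1\frac{\phi(c\theta)^2}{\sqrt{1-\theta}}\dd\theta.
\end{equation}

\emph{The kernel.}
Let~$k_c$ and~$k_0$ be the leading coefficients of~$w_c$ and~$w_0$ in lemma~\ref{lma:kernel}, and put $d_c=w_0-(k_0/k_c)w_c$.
By that lemma $d_c(1)=d_c'(1)=0$ and $|d_c''|\lesssim(1-\theta)^{-1/2}(1+\theta^{n-1})$.
The scaled densities converge in~$C^1_{\mathrm{loc}}(0,1)$, so~\eqref{eq:level} shows that $d_c''\to0$ pointwise.
By dominated convergence $\|d_c''\|_{L^1}\to0$.

Fix a small~$T$, define~$\Phi$ with $a=0$, and put $N=\sup_{0<s\leq T}s^{-n-3}|\Phi(s)|$.
This is finite because $\phi=O(s^{n+1})$.
Below,~$o(1)$ refers to the limit $T\to0$, uniformly in $c\leq T$.
Two integrations by parts give
\begin{equation}
\label{eq:poly2}
\int_0^1\phi(c\theta)d_c(\theta)\dd\theta=c^{-2}\int_0^1\Phi(c\theta)d_c''(\theta)\dd\theta=o(1)Nc^{n+1}.
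\end{equation}

\emph{Absorption.}
Define the bounded function $u(x)=e^{-(n+1)x}\phi(e^x)$ for $x\leq\log T$.
Then $F*u(x)=e^{-(n+3)x}\Phi(e^x)$, so $N=\sup|F*u|$.
Estimates~\eqref{eq:poly} and~\eqref{eq:poly2} give
\[
|E*u|\leq o(1)N+C\,(t^{-1/2}e^{-2t})*u^2.
\]
Convolving with the function~$k$ of lemma~\ref{lma:emden}, we obtain
\[
N\leq o(1)N+C\sup_x\int_0^\infty e^{-\eps t}u(x-t)^2\dd t.
\]
Finally, $\phi''=\tilde\rho'-\rho'+\kappa\phi'=o(s^{n-1})$, so the variation of~$\phi'$ on~$(0,s)$ is~$o(s^n)$.
Lemma~\ref{lma:interp} gives $\int_0^s\phi^2=o(1)Ns^{2n+3}$ for $s\leq T$.
Therefore $\int_{x-1}^xu^2=o(1)N$ for all $x\leq\log T$.
Thus $N\leq o(1)N$, and $N=0$ for small~$T$.
\end{proof}

\section{Negative results for incomplete data}
\label{sec:gap}

Layer stripping uses every star up to a given central pressure.
We now show that it cannot be restarted after a gap in the data.

\begin{theorem}
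\label{thm:gap}
Let $\kappa\geq0$ and $0<s_0<a<b<c_1<c_*$.
Let~$\rho$ be an equation of state that is smooth with $\rho'>0$ on~$[s_0,c_*]$.
There are uncountably many equations of state~$\tilde\rho$, arbitrarily close to~$\rho$ in~$C^\infty([s_0,c_*])$, with the following properties:
\begin{enumerate}
\item
$\tilde\rho=\rho$ on~$(0,a]$, and hence $\tilde\gamma=\gamma$ on~$(0,a]$.
\item
There is an increasing smooth embedding $\chi\colon[a,c_1]\to[a,c_*]$ with $\chi(a)=a$ such that $\tilde\gamma\circ\chi=\gamma$ on~$[b,c_1]$.
\item
On~$[a,b]$ the curves~$\tilde\gamma\circ\chi$ are arbitrarily~$C^1$ close to~$\gamma$, but their images differ from each other and from~$\gamma([a,b])$.
In particular,~$\tilde\rho$ and~$\rho$ do not agree on~$[a,\chi(b)]$.
\end{enumerate}
\end{theorem}

\begin{remark}
If $\partial_cM<0$ on~$[a,b]$, the same is true on the deformed arc.
The two curves up to~$\gamma(c_1)$ then differ only along arcs of decreasing mass.
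By the turning point principle~\cite{HTWW,HL}, where it applies, such arcs consist of unstable stars.
They occur between white dwarfs and neutron stars, and between the two branches of twin stars~\cite{AHP}.
In this situation the masses and radii of the stable stars do not determine the equation of state inside them.
\end{remark}

\begin{proof}[Proof of theorem~\ref{thm:gap}]
For small $\phi\in\F[a,c_*]$, extended by zero, $P+\phi$ is the pressure of an equation of state.
Let $\gamma_\phi(c)=(r,y)$ be the values at level~$s_0$ in its star with central enthalpy $c\in[a,c_*]$.
The passage from level~$s_0$ to the surface is a diffeomorphism that does not depend on~$\phi$, so we may work with these curves.
By lemma~\ref{lma:smooth}, both~$\gamma_\phi$ and the positive function $L_\phi=\sigma^{-1/2}w$ are smooth tame functions of~$\phi$.

Let~$\delta$ denote the derivative in a direction~$\psi$, as in lemma~\ref{lma:variation}.
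Equating~$\delta\partial_cS$ with~$\partial_c\delta S$ in that lemma gives
\begin{equation}
\label{eq:wronski}
H_y\,(\delta y\,\partial_cr-\delta r\,\partial_cy)=\partial_c\int_{s_0}^c\sigma^{1/2}L_\phi(s,c)\psi(s)\dd s,
\end{equation}
where $H_y>0$.
For each~$c$ the right-hand side is nonzero for a suitable~$\psi$ supported just below~$c$.
Thus $\partial_c\gamma_0\neq0$, and since~$\gamma_0$ is injective, it is an embedded arc.

Choose coordinates~$(\tau,\nu)$ near this arc in which $\gamma_0(c)=(c,0)$, and write $\gamma_\phi=(\tau_\phi,\nu_\phi)$.
The functions $\tau_\phi(c)-c$ and~$\nu_\phi(c)$ vanish to infinite order at~$a$, because the stars with $c\leq a$ are unchanged.
For small~$\phi$ the map~$\tau_\phi$ is a diffeomorphism onto an interval containing~$[a,c_1]$.
Composition and inversion are smooth tame~\cite[II.2.3]{Ha}, so
\[
\mathcal N(\phi)=\nu_\phi\circ\tau_\phi^{-1}\big|_{[a,c_1]}
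\]
is a smooth tame map from a neighbourhood of zero in~$\F[a,c_*]$ to~$\F[a,c_1]$, with $\mathcal N(0)=0$.
By~\eqref{eq:wronski},
\[
(D\mathcal N(\phi)\psi)\circ\tau_\phi
=
\delta\nu-\frac{\partial_c\nu_\phi}{\partial_c\tau_\phi}\,\delta\tau
=
j_\phi(c)\,\partial_c\int_a^c\sigma^{1/2}L_\phi(s,c)\psi(s)\dd s.
\]
The factor~$j_\phi$ is formed from~$H_y$, $\partial_c\tau_\phi$ and the Jacobian of the coordinates, so it is smooth tame and vanishes nowhere.

Given $g\in\F[a,c_1]$, extend it to the right by Seeley's operator, compose with~$\tau_\phi$, divide by~$j_\phi$, integrate from~$a$, and apply proposition~\ref{prop:smooth-abel}.
This defines a smooth tame family of right inverses of~$D\mathcal N(\phi)$.

The Nash--Moser theorem~\cite[III.1.1.3]{Ha} states that a smooth tame map between tame spaces is locally surjective if its derivative has such a family of right inverses.
Therefore each sufficiently small $g\in C_c^\infty((a,b))$ equals~$\mathcal N(\phi)$ for some small~$\phi$.
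With $\chi=\tau_\phi^{-1}$ we have $\gamma_\phi(\chi(c))=(c,g(c))$ on~$[a,c_1]$.
Letting~$g$ range over the small nonzero functions in~$C_c^\infty((a,b))$ gives all three claims.
\end{proof}

\end{document}
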